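\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{anchor}{Anchor Theorem}
\newtheorem*{coro}{Corollary}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\rel}{\ \mathrm{rel}\ }
\newcommand{\bdy}{\partial}
\newcommand{\hq}{/\!\!/}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}

\title{Kontsevich's Finiteness Conjecture\\ for All Compact 3--Manifolds}
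\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\BDiff(M\rel R)$ has the homotopy type of a finite CW--complex for every compact connected 3--manifold $M$ and every non-empty compact subsurface $R$ of $\bdy M$. The case $R=\bdy M$ is Kontsevich's conjecture, previously known for orientable $M$. Here $M$ may be non-orientable and may contain two-sided projective planes, and no condition is placed on the part of the boundary left free. The theorem follows from a more general one about 3--orbifolds with isolated singular points.
\end{abstract}

Let $M$ be a compact connected 3--manifold, and write $\Diff(M\rel R)$ for the group of diffeomorphisms fixing a subset $R$ pointwise, with the $C^\infty$--topology. Problem~3.48 of \cite{Kirby} records Kontsevich's conjecture that $\BDiff(M\rel\bdy M)$ is homotopy equivalent to a finite complex whenever $\bdy M$ is non-empty. We prove the conjecture in full, and show that it suffices to fix an arbitrarily small piece of the boundary.

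\begin{main}
Let $M$ be a compact connected 3--manifold and let $R$ be a non-empty compact 2--dimensional submanifold of $\bdy M$. Then $\BDiff(M\rel R)$ has the homotopy type of a finite CW--complex.
\end{main}

Fixing a boundary point would not be enough: for the 3--ball this gives $BO(2)$. We also obtain the following consequences.

\begin{coro}
Let $M$ be a compact connected 3--manifold.
\begin{enumerate}
\item[\rm(a)] If $M$ is $\RP^2$--irreducible and $R$ is as above, then $\BDiff(M\rel R)$ is aspherical, so the group $\pi_0\Diff(M\rel R)$ has a finite classifying space.
\item[\rm(b)] For a ball $C$ in the interior of $M$, the space $\BDiff(M\rel C)$ has the homotopy type of a finite complex.
\item[\rm(c)] $\BDiff(M)$ has the homotopy type of a complex with finitely many cells in each dimension. In particular $\pi_0\Diff(M)$ is finitely presented.
\end{enumerate}
\end{coro}

We recall what was known. Hatcher and McCullough \cite{HM} proved the Main Theorem when $M$ is orientable and irreducible and $R$ is a union of boundary components containing all the compressible ones. Their work followed McCullough's theorem \cite{McC} that mapping class groups of Haken manifolds virtually have finite classifying spaces. Nariman \cite{Nar} proved a homological form of the conjecture for connected sums of irreducible manifolds with boundary. The strongest earlier result is that of Boyd, Bregman and Steinebrunner \cite{BBS}. They prove the Main Theorem when $M$ is orientable, $R$ is a union of boundary components, and $\bdy M-R$ consists of spheres and incompressible tori. They also obtain (b) and (c) for orientable $M$, and they describe the reducible case further in \cite{BBS2}. We remove the hypothesis of orientability and all the hypotheses on $R$. The second improvement goes beyond these results even for orientable irreducible $M$.

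The main obstacle in the non-orientable case is the presence of two-sided projective planes. Cutting along one leaves boundary components which cannot be filled in by any manifold. We fill them with cones, and so are led to \emph{singular manifolds}: compact 3--orbifolds whose singular set consists of finitely many interior points, each modelled on $\R^3/\{\pm1\}$. A \emph{cap} is a 3--ball or a \emph{cone} $B^3/\{\pm1\}$. An \emph{anchor} in a singular manifold $O$ is a non-empty disjoint union of a compact subsurface of $\bdy O$ and finitely many caps in the interior. Either of these two parts may be empty. The Main Theorem is a special case of the following.

\begin{anchor}
If $R$ is an anchor in a connected singular manifold $O$, then $\BDiff(O\rel R)$ has the homotopy type of a finite CW--complex.
\end{anchor}

The proof requires the homotopy types of the diffeomorphism groups of the geometric singular manifolds. For those with boundary we extend the theorem of Hatcher and Ivanov \cite{H1,Iv} in section~2. A closed hyperbolic singular manifold need not come with a hierarchy. In section~3 we treat these by an equivariant version of the Ricci flow proof, due to Bamler and Kleiner \cite{BK}, of Gabai's theorem \cite{Ga}. Section~4 proves one finiteness statement covering all the geometric pieces, and section~5 assembles the pieces of the characteristic decomposition. Section~6 deals with discs, spheres and projective planes.

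Several ideas are borrowed. Fixing the pieces of a decomposition one after another is the method of \cite{HM}. The space of non-parallel sphere systems and the use of frame bundles come from \cite{BBS}, and the use of a complex of discs from \cite{McC}. The comparison of discrete and topologized complexes of submanifolds is in the spirit of \cite{GRW,Nar,BBS}. We use the Geometrization Theorem throughout. The Ricci flow results of \cite{BK} and \cite{CL} are needed only when there are projective planes.

\section{Preliminaries}

Call a space \emph{finite} if it is weakly equivalent to a finite complex. The classifying spaces in our theorems have CW homotopy type, so we may understand ``contractible'' and ``equivalence'' in the weak sense. We write $Y\hq G$ for the Borel construction. Restriction maps between spaces of diffeomorphisms and embeddings are fibrations, by the theorems of Palais and Cerf and their equivariant versions. Without comment we introduce or smooth corners, and require maps and surfaces to be products near a face. This does not affect homotopy types.

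\begin{lem}\label{fin}
\begin{enumerate}
\item[\rm(i)] A fibration with finite base and finite fibers has finite total space.
\item[\rm(ii)] Let $G\to H$ be a surjective homomorphism and a fibration, with kernel $G'$, and let $Y$ be an $H$--space. If $BG'$ and $Y\hq H$ are finite, so is $Y\hq G$.
\item[\rm(iii)] Let $\pi_0G$ act cocompactly on a contractible simplicial complex $E$, and let $Y$ be a $G$--space. If $Y\hq G_e$ is finite for the stabilizer $G_e$ of every point $e\in E$, then $Y\hq G$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), induct on the cells of the base. Part (ii) is a special case. For (iii), subdivide $E$. Then $Y\hq G\simeq(E\times Y)\hq G$ is built by attaching finitely many spaces $D^k\times (Y\hq G_e)$.
\end{proof}

Let $O$ be a singular manifold, and $O^\circ$ the complement of its singular points. The orientation double cover $X$ of $O$ is a manifold, with an orientation-reversing involution $\tau$ having isolated fixed points. (If $O$ is orientable, $X$ is two copies of $O$.) Diffeomorphisms of $O$ are those induced by diffeomorphisms of $X$ commuting with $\tau$. We write $\pi_1O=\pi_1O^\circ$ for the orbifold fundamental group and $\wt O$ for the orbifold universal cover.

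A \emph{surface in $O$} is always compact, properly embedded, two-sided and contained in $O^\circ$. It is \emph{spherical} if it is a sphere or a projective plane. It is \emph{incompressible} if it is $\pi_1$--injective and has no spherical component. We call $O$ \emph{irreducible} if every spherical surface bounds a cap. An irreducible $O$ with a spherical boundary component is itself a cap. We shall use the following known results.

\medskip\noindent(A) \emph{For a cap $C$, the group $\Diff(C\rel\bdy C)$ is contractible.} Hence $\Diff(C)\simeq\Diff(\bdy C)$ is equivalent to $O(3)$ or $SO(3)$.

For the ball this is Hatcher's theorem \cite{H2}. For the cone we use the theorem of Chow and Li \cite[Corollary~1.1]{CL}: for a finite group of isometries of the round $S^3$, the inclusion of its centralizer in the isometry group into its centralizer in $\Diff(S^3)$ is an equivalence.\footnote{The arXiv version of \cite{CL} writes $SO(4)$ for the isometry group of the round sphere. This must be read as $O(4)$, as the case of the trivial group shows. That paper allows orientation-reversing actions throughout.} We need only the group generated by $\mathrm{diag}(1,-1,-1,-1)$. The quotient is the union of two cones, and we call it the \emph{suspension}. Its diffeomorphisms fixing both singular points form a group equivalent to $SO(3)$. Restriction to one cone is therefore an equivalence onto the space of embeddings of the cone at that singular point. The fiber is $\Diff(C\rel\bdy C)$.

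\medskip\noindent(B) \emph{For an $\RP^2$--irreducible Haken manifold $M$, the inclusion of $\Diff(M\rel\bdy M)$ into the space of homotopy equivalences rel $\bdy M$ is an equivalence} \cite{W,Heil,H1,H2,Iv}.

By (A) and (B), $\Diff(S\times I\rel S\times0)$ is contractible for every compact connected surface $S$. This group acts transitively on the surfaces in $S\times I$ parallel to the ends, and the stabilizer is an extension of the same group by itself. So \emph{the space of surfaces in $S\times I$ parallel to the ends is contractible.}

\medskip\noindent(C) \emph{An involution of a ball with isolated fixed points has a cone as quotient, and a projective plane in $\RP^2\times I$ is parallel to the ends} \cite{Liv,DL}. \emph{If $F$ is a compact aspherical surface, an involution of $F\times I$ preserving each end is conjugate to a product} \cite[Theorem~8.1]{MS}. \emph{If $O$ is irreducible then so is $X$.}

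The last assertion follows from the equivariant sphere theorem \cite{MSY}. If $X$ were reducible, it would contain an essential sphere equal to or disjoint from its translate. Should $\tau$ exchange the sides of this sphere, replace it by a parallel copy. Its image in $O$ is then a spherical surface bounding no cap.

\medskip\noindent(D) Two results of Waldhausen \cite[3.1, 3.2, 5.4]{W} on orientable irreducible manifolds.

(D1) \emph{A connected incompressible surface in $F\times I$ which is closed, or has its boundary in $F\times1$, is parallel to a subsurface of $F\times1$.}

(D2) \emph{Let $F,F'$ be connected incompressible surfaces with the same boundary, homotopic rel boundary, whose interiors meet transversely in essential circles. Then there is an embedded product region between subsurfaces $F_1\subset F$ and $F_1'\subset F'$, pinched along their common boundary, with $F_1\cap F'=\bdy F_1$.}

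\medskip\noindent(E) Let $F$ be a compact connected aspherical surface. \emph{The diffeomorphisms of its universal cover which commute with $\pi_1F$ and fix the boundary pointwise form a contractible group. If $\chi(F)<0$, the space of multicurves isotopic to a given two-sided multicurve with no null-homotopic component is contractible} \cite{EE,Gr}. \emph{If $\bdy F\neq\emptyset$, then $\BDiff(F\rel\bdy F)$ is finite} \cite[Lemma~1.2]{HM}.

\medskip\noindent(F) \emph{There is a bound on the number of disjoint, pairwise non-parallel, closed connected surfaces in $O$ which are incompressible, or are spherical and bound no cap.} This is Kneser--Haken finiteness for $O$ with open cones deleted.

\medskip
We next set up a method for proving that spaces of surfaces are contractible. Let $U\subset O^\circ$ be open, and let $\cS$ be a non-empty union of path components of the space of connected, unparametrized surfaces in $O$ that lie in $U$. A \emph{collar} is a submanifold $S\times I\subset U$ whose levels belong to $\cS$. A surface is \emph{inside} a collar if it lies in the collar and misses its ends. Two members of $\cS$ are \emph{parallel} if they are the ends of a collar.

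A \emph{system} is a non-empty finite set of disjoint, pairwise non-parallel members of $\cS$. Systems form a topological poset $\cP$ under inclusion. Let $\|\cP\|$ be the realization of its semisimplicial space of strictly increasing chains. Let $\cK$ be the abstract simplicial complex whose simplices are all finite sets of disjoint members of $\cS$. The topology of $\cS$ plays no role in $\cK$.

\begin{lem}\label{compare}
Suppose that
\begin{enumerate}
\item[\rm(a)] each member of $\cS$ inside a collar divides it into two collars, and
\item[\rm(b)] no two distinct collars have the same pair of ends.
\end{enumerate}
Then $\|\cP\|$ is weakly equivalent to $\cK$.
\end{lem}

\begin{proof}
By (a), parallelism is an equivalence relation on any simplex $\sigma$ of $\cK$. By (a) and (b), each class with more than one member spans a well-defined collar, which misses the other classes. Call the union of $\sigma$ and these collars the \emph{hull} of $\sigma$.

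Let $Q$ be the discrete poset, ordered by inclusion, of non-empty finite disjoint unions $N$ of collars in which ends of different collars are not parallel. If $\sigma$ is inside $N$, then so is its hull, by (a) and (b). Thin regular neighborhoods of the hull belong to $Q$. Hence the $N\in Q$ having $\sigma$ inside them form a non-empty, downward directed poset, which is contractible.

Let $\cP_N\subset\cP$ consist of the systems inside $N$. For each $p$, the spaces of $p$--chains in the $\cP_N$ form an open cover of the space of $p$--chains in $\cP$. The previous paragraph verifies the hypothesis of \cite[Theorem~A.3.1]{Lu} for this cover: the indices whose open sets contain a given point form a contractible poset. Applying that theorem for each $p$ and realizing, we get
\[
\|\cP\|\simeq\operatorname*{hocolim}_{N\in Q}\|\cP_N\| .
\]
The same argument, for the discrete poset of simplices of $\cK$, gives $\cK\simeq\operatorname{hocolim}\cK_N$, where $\cK_N$ is spanned by the surfaces inside $N$.

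Now $\|\cP_N\|$ is equivalent to the join, over the collars of $N$, of the spaces of surfaces inside them. It is contractible by (a) and (B). Similarly $\cK_N$ is a join. Each factor is contractible, since finitely many surfaces inside a collar all miss a level close to an end. So both homotopy colimits are equivalent to the nerve of $Q$.
\end{proof}

To prove that $\cK$ is contractible we use a standard surgery argument. Given a finite set $V$ of vertices, choose $S_0\in\cS$ in general position with respect to each. A \emph{move} replaces some $S\in V$ by an $S'\in\cS$ such that
\begin{itemize}
\item $S'$ is disjoint from $S$ and from every member of $V$ that is disjoint from $S$, and
\item $S'$ meets $S_0$ transversely, in fewer components than $S$ does.
\end{itemize}
A move changes the inclusion of the subcomplex spanned by $V$ into a contiguous simplicial map. If a move exists whenever $V$ meets $S_0$, the subcomplex can be deformed into the star of $S_0$, and $\cK$ is contractible.

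The basic example is the \emph{disc move}. Suppose some circle of intersection of $S_0$ with a member of $V$ bounds a disc in $S_0$. Among all such discs choose one, $\Delta$, minimal under inclusion, and say $\bdy\Delta\subset S$. The interior of $\Delta$ misses $S$, and $\Delta$ misses every member of $V$ disjoint from $S$. Compress $S$ along $\Delta$, and push the result off $S$ to the side containing $\Delta$. Any resulting component which belongs to $\cS$ will serve as $S'$.

\section{Haken Manifolds}

In this section $O$ is connected and irreducible. Let $Z\subset\bdy O$ be a $\pi_1$--injective subsurface, possibly empty, with no disc or spherical components. Form $D$ from $X$ by identifying $x$ with $\tau x$ for all $x$ lying over $Z$. Then $D$ is an orientable manifold on which $\tau$ acts with quotient $O$, fixing $Z$ and the singular points. It is irreducible, because it is covered by the double of $X$ along the preimage of $Z$. If $Z$ is empty then $D=X$. For a surface $S$ in $O$, let $\wt S$ be its preimage in $D$. It has a $\tau$--invariant co-orientation.

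\begin{prop}\label{disj}
Let $S$ be a connected surface in $O$ with $\wt S$ incompressible. In each of the following cases the space $\cS$ is contractible.
\begin{enumerate}
\item[\rm(i)] $Z=\emptyset$, $\bdy S\ne\emptyset$, and $A$ is a regular neighborhood of $\bdy S$ in $\bdy O$. The space $\cS$ consists of the connected surfaces $S'$, bounded by one core of each annulus of $A$, such that $\wt S'$ is homotopic to $\wt S$ keeping the boundary over $A$.
\item[\rm(ii)] $\wt S$ is closed. The space $\cS$ consists of the connected surfaces $S'$ with $\wt S'$ closed and homotopic to $\wt S$, and no member of $\cS$ is the fiber of a fibration of $O$ over the circle.
\end{enumerate}
In case (i), the subspace of surfaces with boundary $\bdy S$ is contractible as well.
\end{prop}

\begin{proof}
Let $S'$ and $S''$ be disjoint members. Suppose $\Pi$ is a product region between a component of $\wt S'$ and a component of $\wt S''$, with interior disjoint from both surfaces. Since co-orientations are invariant, either $\tau\Pi$ is disjoint from $\Pi$, or $\tau$ preserves $\Pi$ and each of its ends. By (C), $\Pi$ projects to a collar with ends $S'$ and $S''$.

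Together with (D1) this gives condition (a) of lemma~\ref{compare}. With (D2) and (D1) it shows that any two disjoint members are parallel. (In case (i), slide boundaries together across $A$ before applying (D2).) Condition (b) holds in case (i) because collars meet $\bdy O$ only in $A$. It holds in case (ii) because two collars with the same ends would fiber $O$ over the circle. Thus $\cP=\cS$, and it suffices to show that $\cK$ is contractible.

We make moves equivariantly in $D$, counting intersections there. Choose $S_0$ transverse to the members of $V$, and in case (i) with boundary disjoint from theirs. All intersections are then circles. If some circle is inessential, make the disc move along a minimal disc and its translate, which are equal or disjoint. Discard the spheres produced. Since $D$ is irreducible, the result belongs to $\cS$.

Suppose now that all the circles are essential. A \emph{pocket} for $S'\in V$ is a product region in $D$ between connected subsurfaces $F\subset\wt S'$ and $F_0\subset\wt S_0$, pinched along at least one circle of $\wt S'\cap\wt S_0$. The rest of its boundary consists of annuli over $A$, which we call its sides.

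If $S'$ meets $S_0$, it has a pocket. Take a component $F$ of $\wt S'$ meeting $\wt S_0$, and the component of $\wt S_0$ homotopic to it. If these two intersect, (D2) gives a pocket. If not, they cobound a product, which the other component of $\wt S_0$ enters through $F$, and (D1) gives a pocket.

Among all pockets for all members of $V$ choose one, $\Pi$, minimal under inclusion, say a pocket for $S'$. We claim that its interior misses $\wt S_0$, and also misses $\wt S''$ whenever $S''\in V$ is equal to or disjoint from $S'$. Since $\pi_1\Pi$ is free, $\Pi$ contains no closed incompressible surface. A piece of $\wt S_0$ in $\Pi$ has its boundary in $F$, so by (D1) it cuts off a smaller pocket. A piece of $\wt S''$ in $\Pi$ has its boundary in the union of $F_0$ and the sides, so is parallel to a subsurface of that union. It has at most one boundary circle in each side. If it had none on $F_0$, that subsurface would contain all of $F_0$, which is impossible as $\Pi$ is pinched along some circle. So it too cuts off a smaller pocket. This proves the claim.

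Thus $\Pi$ is the closure of a component of $D-(\wt S'\cup\wt S_0)$. By invariance of the co-orientations, $\Pi$ and $\tau\Pi$ lie on the same side of $\wt S'$ and on the same side of $\wt S_0$. So they are equal or disjoint. Take the frontier, on that side of $\wt S'$, of a small invariant regular neighborhood of $\wt S'\cup\Pi\cup\tau\Pi$. It is invariant and isotopic to $\wt S'$, and it has lost the circles along which $\Pi$ is pinched. By the claim, its image in $O$ defines a move. Hence $\cK$ is contractible.

Finally, in case (i), taking boundaries fibers $\cS$ over the contractible space of cores of $A$. This gives the last assertion.
\end{proof}

When $\bdy O\neq\emptyset$, let $\cC_\bdy(O)$ be the group of diffeomorphisms of $\wt O$ that commute with $\pi_1O$ and fix $\bdy\wt O$ pointwise. Equivalently, it is the subgroup of $\Diff(O\rel\bdy O)$ fixing the homotopy class of every path in $O^\circ$ with endpoints in $\bdy O$. We shall use the complexity
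\[
c(O)=\sum_F\mathrm{genus}(F)^2 ,
\]
summed over the components $F$ of $\bdy X$. It decreases when $O$ is cut along a disc whose boundary is essential in $\bdy O$.

\begin{prop}\label{haken}
If $O$ is irreducible with non-empty boundary, then $\cC_\bdy(O)$ is contractible.
\end{prop}

\begin{proof}
We construct a hierarchy, adapting the termination argument of \cite[Chapter~IV]{Ja}. Let $h(O)$ be the largest number of disjoint, pairwise non-parallel, closed connected incompressible surfaces in $O$. It is finite by (F). We induct on $(h,c)$, ordered lexicographically. Caps are covered by (A), so assume that $O$ is not a cap.

If $S$ is a connected incompressible surface with non-empty boundary, the components of $O$ cut along $S$ are irreducible and $\pi_1$--injective. Closed surfaces that are not parallel in one of them are not parallel in $O$, since a product region between them cannot contain $S$. So cutting does not increase $h$. If $\bdy O$ is compressible, let $S$ be a compressing disc; then $c$ decreases.

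Suppose $\bdy O$ is incompressible. By duality there is a class $u\in H^1(X;\Z)$ with non-zero restriction to $\bdy X$, and we may take $\tau^*u=\pm u$. If $f_0\colon X\to S^1$ represents $u$, then $f=f_0\cdot(f_0\tau)^{\pm1}$ represents $2u$ and satisfies $f\tau=f^{\pm1}$. A generic level of $f$ projects to a surface in $O$. Compress this surface until it is $\pi_1$--injective. Some component $S$ then has a lift whose boundary is non-zero in $H_1(\bdy X)$.

Let $F$ be a component of $\bdy O$ meeting $S$. No closed surface disjoint from $S$ is parallel to $F$. Otherwise $S$ would lie in the product region, and its lifts would be boundary-parallel by (D1). So a copy of $F$ can be added to any family of closed surfaces counted by $h$ in the cut manifold. Thus $h$ decreases.

In either case take $Z=\emptyset$. Since $X$ is aspherical, elements of $\cC_\bdy(O)$ lift to maps of $X$ homotopic to the identity rel boundary. So $\cC_\bdy(O)$ acts on the contractible space of proposition~\ref{disj}(i) consisting of surfaces with boundary $\bdy S$. The action is transitive by isotopy extension, so the group is equivalent to the stabilizer of $S$. By $\pi_1$--injectivity, the stabilizer fibers over the contractible group of (E) for $S$. The fiber is the product of the groups $\cC_\bdy(O_i)$ over the components $O_i$ of the cut manifold. These are contractible by induction.
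\end{proof}

Suppose now that $\bdy O$ is divided along circles into aspherical $\pi_1$--injective \emph{faces}. Let $\cC(O)$ be the group of diffeomorphisms of $\wt O$ that commute with $\pi_1O$ and preserve each lift of each face and of each dividing circle. For closed $O$, this is the centralizer of $\pi_1O$ in $\Diff(\wt O)$.

\begin{lem}\label{faces}
If $\bdy O\ne\emptyset$, then $\cC(O)$ is contractible.
\end{lem}

\begin{proof}
Restrict first to the lifts of the circles, and then to the lifts of the faces. The base of the first fibration is a product of groups of periodic diffeomorphisms of $\R$, each convex. The base of the second is contractible by (E). The remaining fiber is $\cC_\bdy(O)$.
\end{proof}

\section{Hyperbolic Manifolds}

Let $(X,g_X)$ be a closed connected orientable hyperbolic 3--manifold. Bamler and Kleiner \cite{BK} use Ricci flow through singularities to associate to each Riemannian metric $g$ on $X$ an open set $U_g\subset X$ and a metric $\check g$ on $U_g$, with the following properties.
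\begin{enumerate}
\item[(1)] $(U_g,\check g)$ is isometric to the complement of a finite set in $(X,g_X)$.
\item[(2)] If $g$ is hyperbolic, then $(U_g,\check g)=(X,g)$.
\item[(3)] The construction is canonical, so it commutes with diffeomorphisms of $X$.
\item[(4)] If $g_n\to g$, then each compact subset of $U_g$ lies in $U_{g_n}$ for large $n$, and $\check g_n\to\check g$ smoothly on it.
\end{enumerate}
They go on to extend these partial metrics over balls. We carry out a version of that step equivariantly.

\begin{prop}\label{hyp}
If $O$ is a closed hyperbolic singular manifold with a singular point, then $\cC(O)$ is contractible.
\end{prop}

\begin{proof}
Here $\tau$ is an isometry of $X$. Since $\pi_1X$ has trivial centralizer in $\pi_1O$, we may identify $\cC(O)$ with the group $\cC$ of diffeomorphisms of $X$ that commute with $\tau$ and are homotopic to the identity. Let $f_p$, $p\in S^m$, be a family in $\cC$, with $m\geq0$. The $\tau$--invariant metrics on $X$ form a convex set. So the family $g_p=(f_p)_*g_X$ extends to a family of invariant metrics indexed by $p\in D^{m+1}$.

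By (1) there is a finite set $E_p$ and an isometry $\psi_p\colon(X-E_p,g_X)\to(U_{g_p},\check g_p)$. Let $N$ be the complement of small open balls about $E_p$. Each boundary sphere of $\psi_p(N)$ bounds a ball in $X$. This ball cannot contain $\psi_p(N)$, since $N$ is not simply connected. So $\psi_p|_N$ extends to a diffeomorphism of $X$, and $\psi_p$ induces an outer automorphism of $\pi_1X$. By Mostow rigidity there is a unique choice of $(E_p,\psi_p)$ for which this outer automorphism is trivial, and we make that choice. By uniqueness and (3), $E_p$ is invariant and $\psi_p$ commutes with $\tau$. By (2), $\psi_p=f_p$ for $p\in S^m$.

The maps $\psi_p$ vary continuously, in the following sense. By (4), the embeddings $\psi_q^{-1}\psi_p\colon N\to X$ are defined for $q$ near $p$, and they pull $g_X$ back to metrics converging to $g_X$ as $q\to p$. Any sequence of them has a smoothly convergent subsequence. The limit is a local isometry inducing the trivial outer automorphism. The preimage of $N$ in $\HH^3$ is connected, so a suitable lift of the limit extends to an isometry of $\HH^3$ commuting with $\pi_1X$. This isometry is the identity. Hence $\psi_q^{-1}\psi_p$ converges to the inclusion of $N$. It follows that $E_q$ lies in any given neighborhood of $E_p$ for $q$ near $p$, and that $\psi_q\to\psi_p$ on compact subsets of $X-E_p$.

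For each $p$ choose an invariant union $B_p$ of disjoint open round balls centered at the points of $E_p$, of radius much less than the injectivity radius. Triangulate $D^{m+1}$ so finely that for each top-dimensional simplex there is a $p$ with $E_q\subset B_p$ for all $q$ in that simplex. Fix one such $B_p$ for each of these simplices. For an arbitrary simplex $\sigma$, let $B_\sigma$ be the intersection of the sets fixed for the top-dimensional simplices containing $\sigma$. This is an invariant disjoint union of convex open sets. It contains the compact set $\bigcup_{q\in\sigma}E_q$, and it contains $B_{\sigma'}$ for each face $\sigma'$ of $\sigma$.

By induction on dimension, choose an invariant disjoint union $C_\sigma\subset B_\sigma$ of smooth compact convex bodies, whose interior contains $\bigcup_{q\in\sigma}E_q$ and the sets $C_{\sigma'}$ for all proper faces $\sigma'$. The quotient $C_\sigma/\tau$ is a union of caps.

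Consider the restriction map from $\cC$ to the space of equivariant embeddings of $X-\operatorname{int}C_\sigma$ in $X$ that induce the trivial outer automorphism. It is a fibration, and its fibers are contractible by (A). It is also onto. Indeed, the complement of the image of such an embedding is an invariant union of balls, whose quotient is a union of caps by (C), and diffeomorphisms between boundaries of caps extend over the caps.

We can therefore extend $f_p$ over $D^{m+1}$ one simplex at a time, in such a way that $f_q=\psi_q$ outside $C_\sigma$ for $q\in\sigma$. This condition already holds on $\bdy\sigma$ because the sets $C_\sigma$ are nested. Thus $\pi_m\cC=0$.
\end{proof}

\section{Geometric Manifolds}

A \emph{geometric piece} is a connected irreducible singular manifold $W$, with boundary divided into faces, which is non-orientable if it is closed and is of one of the following kinds.
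\begin{itemize}
\item Deleting the faces with $\chi=0$ and regarding the others as mirrors gives a hyperbolic orbifold of finite volume. We recover $W$ by truncating the cusps along cross-sections of equal small area.
\item Regarding all the faces as mirrors, meeting at right angles, gives a closed orbifold modelled on $\EE^3$ or $\HH^2\times\R$.
\item $W$ is a torus bundle over the circle with Anosov monodromy $\Psi$.
\end{itemize}
Write the orbifold as $\XX/\pi^*$, where $\XX$ is its universal cover. The mirrors divide $\XX$ into chambers. One of these, truncated in the first case, is $\wt W$, and its stabilizer is $\pi_1W$. For a torus bundle, $\XX=\R^2\times\R$, and $\pi^*$ is generated by $\Z^2$ and $(x,t)\mapsto(\Psi x,t+1)$.

In the case of $\HH^2\times\R$, an element $g\in\pi^*$ acts by
\[
g(y,x)=(\bar gy,\ w(g)x+t(g)),\qquad w(g)=\pm1 .
\]
The kernel of $g\mapsto\bar g$ is infinite cyclic or infinite dihedral. We scale $\R$ so that its translation subgroup $\Lambda$ consists of the integer translations. The image $\Gamma$ is a cocompact discrete group, and we put $\Sigma=\HH^2/\Gamma$.

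Let $\wt L$ be the normalizer of $\pi^*$ in the following group:
\begin{center}
\begin{tabular}{ll}
$\HH^3$: & the isometries;\\
$\EE^3$: & the affine maps;\\
$\HH^2\times\R$: & the diffeomorphisms $(y,x)\mapsto(\phi(y),\ \epsilon x+b(y))$, $\epsilon=\pm1$;\\
torus bundle: & the maps $(x,t)\mapsto(Bx+v,\ \epsilon t+c)$, $\epsilon=\pm1$.
\end{tabular}
\end{center}
Then $L=\wt L/\pi^*$ is a subgroup of the group $\Diff(W)$ of diffeomorphisms preserving the division into faces.

\begin{lem}\label{rigid}
The homomorphism $\wt L\to\Aut(\pi^*)$ is onto and has contractible kernel.
\end{lem}

\begin{proof}
For $\HH^3$ this is Mostow--Prasad rigidity. For $\EE^3$ it is Bieberbach's theorem, and the kernel is a vector space of translations. An automorphism of a torus bundle group preserves $\Z^2$, acts on it by some $B$ with $B\Psi B^{-1}=\Psi^\epsilon$, and sends the remaining generator $g$ to $ug^\epsilon$ for some $u\in\Z^2$. It is induced exactly by the maps with this $B$ and $\epsilon$, with $(1-\Psi^\epsilon)v=u$, and with $c$ arbitrary.

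For $\HH^2\times\R$ we use the usual argument for the Seifert construction \cite{LR}. The kernel of $\pi^*\to\Gamma$ is the largest normal virtually cyclic subgroup. So an automorphism $\alpha$ induces an automorphism of $\Gamma$ and a sign $\epsilon$ on $\Lambda$, and it preserves $w$. The diffeomorphisms $\phi$ of $\HH^2$ inducing the given automorphism of $\Gamma$ form a non-empty contractible space \cite{Mac,EE}. Given $\phi$, the map $(y,x)\mapsto(\phi(y),\epsilon x+b(y))$ induces $\alpha$ exactly when
\begin{equation}\label{cocycle}
b(\bar gy)=w(g)b(y)+t(\alpha g)-\epsilon t(g)\quad\text{for all }g\in\pi^* .
\end{equation}
The cocycle $t(\alpha g)-\epsilon t(g)$ vanishes on $\Lambda$, so it defines an affine action of $\pi^*/\Lambda$ on $\R$. Equation~\eqref{cocycle} says that $b$ is equivariant. Since $\pi^*/\Lambda$ acts properly on $\HH^2$, solutions exist by a partition of unity. They form a convex set.
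\end{proof}

\begin{lem}\label{model}
The inclusion $L\to\Diff(W)$ is an equivalence.
\end{lem}

\begin{proof}
We first show that $\cC(W)$ is contractible. If $W$ has boundary this is lemma~\ref{faces}. If $W$ is a closed manifold, it is non-orientable and hence Haken, and (B) applies. If $W$ is closed, singular and hyperbolic, this is proposition~\ref{hyp}.

There remains a closed singular $W$ modelled on $\EE^3$ or $\HH^2\times\R$. We claim that there is an equivariant fibration $\XX\to\R$ by planes, for some discrete isometric action of $\pi^*$ on $\R$. In the flat case, the holonomy group is generated by $-1$ and the holonomy of an orientable flat manifold, which is a cyclic or Klein four group of rotations. So it preserves a rational plane, and we project along that plane. In the other case, replace $t$ by a rational cocycle with the same restriction to $\Lambda$. As for \eqref{cocycle}, there is an equivariant map of the form $(y,x)\mapsto x+b(y)$. This proves the claim.

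Elements of $\pi^*$ with a fixed point act on $\R$ as reflections, so $\pi^*$ acts through an infinite dihedral group. A generic plane projects to a closed incompressible surface $S$ in $W$. Since $W$ has a singular point, it does not fiber over the circle, and proposition~\ref{disj}(ii) applies. So $\cC(W)$ is equivalent to the stabilizer of $S$. An element of this stabilizer acts on the line dual to the lifts of $S$, commuting with the dihedral group, and hence trivially. Restriction to $S$ now shows that the stabilizer is contractible, by (E) and proposition~\ref{haken}.

Next let $\mathcal N$ be the normalizer of $\pi_1W$ in $\Diff(\wt W)$, so that $\Diff(W)=\mathcal N/\pi_1W$. Each $f\in\mathcal N$ extends by reflection to a homeomorphism of $\XX$ (truncated in the cusped case) normalizing $\pi^*$. The kernel of the resulting homomorphism $\mathcal N\to\Aut(\pi^*)$ is $\cC(W)$. This is because a mirror is determined by its reflection, a cusp face is determined by its parabolic subgroup, and two faces of $\wt W$ meet in at most one line.

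By lemma~\ref{rigid}, some $\ell\in\wt L$ induces the same automorphism as $f$. Then $\ell^{-1}f$ preserves every mirror. It also preserves the sides of every mirror, as each mirror is disjoint from some other. So $\ell$ preserves $\wt W$. Thus $\wt L\cap\mathcal N$ and $\mathcal N$ have the same image in $\Aut(\pi^*)$, and both kernels are contractible. The inclusion $\wt L\cap\mathcal N\to\mathcal N$ is therefore an equivalence. Dividing by $\pi_1W$ gives the lemma.
\end{proof}

Call an open subgroup $H$ of $\Diff(W)$ \emph{admissible} if it satisfies the following condition. For $\EE^3$, either $H$ has finite index or $\pi_0H$ is virtually cyclic. For $\HH^2\times\R$, the image of $H$ in $\Out(\Gamma)$ is trivial or has finite index. In the other cases there is no condition.

\begin{prop}\label{tame}
Let $H$ be admissible, and let $Y$ be an $H$--space such that $Y\hq K$ is finite for every compact Lie subgroup $K$ of $H$. Then $Y\hq H$ is finite.
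\end{prop}

\begin{proof}
By lemma~\ref{model} we may replace $H$ by $H\cap L$. In the hyperbolic case $L$ is finite. For a torus bundle, $L$ is a Lie group with finitely many components, since $\langle\Psi\rangle$ has finite index in its centralizer and $\Z^2/(1-\Psi)\Z^2$ is finite. So $H$ is equivalent to a maximal compact subgroup.

For the other cases we use lemma~\ref{fin}(iii) and a standard remark. Suppose a group acts cocompactly, with finite stabilizers, on a complex. Then the normalizer of a finite subgroup $\Phi$ acts cocompactly on the fixed set of $\Phi$.

In the flat case the identity component of $L$ is a torus. So it suffices to make $\pi_0H$ act cocompactly, with finite stabilizers, on a contractible complex. This is clear if $\pi_0H$ is virtually cyclic. Otherwise let $\Phi\subset GL_3(\Z)$ be the holonomy group and $N(\Phi)$ its normalizer. The map $\pi_0L\to N(\Phi)/\Phi$ has finite kernel, and its image has finite index because $H^2(\Phi;\Z^3)$ is finite. The space of positive definite forms up to scale has a cocompact $GL_3(\Z)$--equivariant deformation retract, which is a cell complex \cite{Ash}. The fixed set of $\Phi$ in this retract is contractible and is the complex required.

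Now consider $\HH^2\times\R$. Choose a characteristic closed orientable surface subgroup of finite index in $\Gamma$, and write $\Sigma=F/\Phi$ accordingly. The Teichm\"uller space of $\Sigma$ is the contractible fixed set of $\Phi$ in that of $F$. Also $\Out(\Gamma)=N(\Phi)/\Phi$, the normalizer being taken in the extended mapping class group of $F$.

The thick part of the Teichm\"uller space of $F$ is a cocompact manifold with corners and an equivariant deformation retract \cite{JW}. The retraction is the flow of a vector field which increases all short lengths. This field can be averaged so as to be invariant under orientation-reversing classes too. Hence $\Out(\Gamma)$ acts cocompactly on a contractible complex whose point stabilizers are isometry groups of hyperbolic structures on $\Sigma$.

By admissibility and lemma~\ref{fin}(iii), we may therefore assume that the image of $H$ in $\Out(\Gamma)=\pi_0\Diff(\Sigma)$ is realized by a finite subgroup of $\Diff(\Sigma)$. The map $L\to\Diff(\Sigma)$ is a fibration, and $\Diff(\Sigma)$ has contractible components. So we may replace $H$ by the preimage of this finite subgroup. Then $H$ has a subgroup of finite index consisting of maps $(y,x)\mapsto(y,x+b(y))$ for which
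\[
n(g)=b(\bar gy)-w(g)b(y)
\]
is a constant integer for each $g$. The function $n$ lies in the finitely generated group of cocycles $Z^1(\pi^*;\Z^w)$. The maps with $n=0$ make up the identity component $H_0$. So $\pi_0H$ is finitely generated and virtually abelian, and it acts properly and cocompactly on a Euclidean space. By lemma~\ref{fin}(iii) again, we may assume that $\pi_0H$ is finite.

The group $H$ acts affinely on the space of $\pi^*$--invariant plane fields $\ker(dx+\beta)$, where $\beta$ is a 1--form on $\HH^2$. Its identity component acts by adding the exact forms $db$. Averaging over $\pi_0H$, we find an $H_0$--orbit preserved by $H$. Let $K$ be the stabilizer of a point of that orbit. Then $K$ meets every component of $H$. Moreover $K\cap H_0$ consists of the constant functions $b$, so it is trivial or a circle and is equivalent to $H_0$. Thus $K$ is a compact Lie group and $Y\hq H\simeq Y\hq K$.
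\end{proof}

A subscript $0$ will continue to denote an identity component.

\begin{lem}\label{relative}
Let $R$ be a non-empty union of faces of $W$, and let $H$ be an open subgroup of $\Diff(W\rel R)$. If $\widehat H=H\cdot\Diff_0(W)$ is admissible, then $BH$ is finite.
\end{lem}

\begin{proof}
We have $BH\simeq Y\hq\widehat H$ for $Y=\widehat H/H$. Restriction to $R$ makes $Y$ a connected covering space of $\Diff_0(R)$, where diffeomorphisms of $R$ preserve faces. The group $\Diff_0(R)$ is equivalent to a torus, possibly of dimension zero.

Let $K\subset\widehat H$ be a compact Lie group. It preserves a metric on $W$, so it acts effectively on each component of $R$. It acts there by diffeomorphisms isotopic to the identity. If some component has $\chi<0$, this forces $K$ to be trivial. Otherwise $K$ preserves a flat metric on $R$ for which the faces have geodesic boundary. It then lies in the identity component of the group of face-preserving isometries, a torus equivalent to $\Diff_0(R)$.

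In both cases $\Diff_0(R)\hq K$ is equivalent to a torus. So is its connected covering space $Y\hq K$, and proposition~\ref{tame} applies.
\end{proof}

\section{Decomposable Manifolds}

For an anchor $R$, let $B$ be the closure of $\bdy O-R$. Call $R$ \emph{small} if it is a single disc or a single cap. Call it \emph{large} if it lies in $\bdy O$, neither $R$ nor $B$ has a disc component, and $B$ has no annulus or M\"obius band component. For a large anchor, $R$ and $B$ are $\pi_1$--injective in $\bdy O$.

\begin{prop}\label{incompressible}
Let $O$ be connected and irreducible. Suppose either that $R$ is small and $\bdy O$ is $\pi_1$--injective in $O$, or that $R$ is large and both $R$ and $B$ are $\pi_1$--injective in $O$. Then $\BDiff(O\rel R)$ is finite.
\end{prop}

The proof occupies this section. If $O$ is closed and orientable, then $R$ is a ball, and the proposition is a theorem of \cite{BBS}: $\BDiff(M\rel D^3)$ is finite for every closed orientable irreducible $M$. We exclude this case from now on.

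For a small anchor, let $Y$ be the space of frames of $O^\circ$, of frames at the singular points, or of frames of $\bdy O$, according as $R$ is a ball, a cone or a disc. Taking the derivative at the center identifies the space of embeddings of $R$ with $Y$, up to equivalence. So $\BDiff(O\rel R)$ is a component of $Y\hq\Diff(O)$.

A compact Lie group $K$ of diffeomorphisms acts freely on $Y$. Passing to orthonormal frames, and deleting small cones if $R$ is a ball, we see that $Y\hq K$ is equivalent to a compact manifold with corners. The same holds for a compact group acting effectively on a connected codimension zero part of $O$, and the frames over that part or over its frontier, provided the group preserves the frontier.

This settles the case of a cap or the suspension with a small anchor, since $\Diff(O)$ is then equivalent to a compact Lie group. A large anchor in a cap is the whole boundary, which is covered by (A). We exclude these manifolds as well.

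Divide $\bdy O$ into faces as follows. If $R$ is small, the faces are the boundary components. If $R$ is large, cut along $\bdy R$, and also cut off a collar of the boundary from each component of $R$ with $\chi<0$. Let $Z$ be the union of the faces with $\chi<0$. The other faces have $\chi=0$, and no two of them are adjacent. Let $G$ be $\Diff(O)$ if $R$ is small and $\Diff(O\rel R)$ if $R$ is large. It preserves the division into faces.

Form $D$ from $Z$ as in section~2. Its boundary consists of tori. They are incompressible, since otherwise a component of $D$ would be a solid torus. That is impossible if $Z\neq\emptyset$ because $\pi_1Z$ injects, and if $Z=\emptyset$ because $\bdy O$ is $\pi_1$--injective.

If $D$ is closed and geometric, put $T=\emptyset$. Otherwise the JSJ tori of $D$ can be chosen $\tau$--invariant \cite[Theorem~8.6]{MS}. Replace each torus whose sides are exchanged by $\tau$ with the boundary of an invariant product neighborhood. The resulting family has an invariant co-orientation, so it misses the isolated fixed points and is transverse to $Z$. It is therefore the preimage of a surface $T$ in $O$, made of tori, Klein bottles, annuli and M\"obius bands, with $\bdy T\subset Z$. Let $\cJ$ be the space of all surfaces $T$ obtained in this way.

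\begin{lem}\label{jsj}
The space $\cJ$ is contractible.
\end{lem}

\begin{proof}
We prove this for every pair $(D,\tau)$ as in section~2 whose boundary consists of incompressible tori, by induction on the number of components of $T$. There is nothing to prove if $T$ is empty. The JSJ tori are unique up to isotopy in $D$, and whether $\tau$ exchanges the sides of one depends only on its isotopy class.

Fix a component $S$ of $T$. As $D$ is not a torus bundle, proposition~\ref{disj}(ii) gives a contractible space $\cS$. Each member of $\cJ$ has exactly one component in $\cS$, and this defines a fibration $\cJ\to\cS$. The JSJ tori of $D$ cut along $\wt S$ are the remaining JSJ tori of $D$. So the fiber over $S$ is the product of the spaces $\cJ$ for the components of $O$ cut along $S$.
\end{proof}

If $R$ is large, intersection with $R$ fibers $\cJ$ over a space of multicurves in $R\cap Z$, which is contractible by (E). So the members of $\cJ$ that meet $R$ in $T\cap R$ form a contractible space. Thus for either kind of anchor, $G$ acts transitively on a contractible space of surfaces containing $T$. It follows that $G$ is equivalent to the stabilizer $G_T$ of a product neighborhood $T\times I$.

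Call the components of $T\times I$ and of the closure of its complement the \emph{pieces} of $O$. The faces of a piece are the components of its frontier and of its intersections with the faces of $O$.

Each piece is a geometric piece. To see this, use the fact that a finite group action on a closed geometric manifold, or on a cusped hyperbolic one, preserves a geometric structure \cite{MS,DL}. If the preimage in $D$ of a piece is hyperbolic, we apply this directly. If the preimage is Seifert fibered with boundary, we apply it to the double and to the group generated by $\tau$ and the reflection. The double is modelled on $\EE^3$ or $\HH^2\times\R$.

If $D$ is closed and geometric, then $\tau$ reverses its orientation, which rules out Nil and $\wt{SL}_2$. Irreducibility rules out $S^2\times\R$. For Sol we have $Z=\emptyset$, and no isometry of Sol has derivative $-1$ at a fixed point. So $O$ is a non-orientable manifold. It has $b_1>0$, and hence is a torus bundle. For $S^3$, every orientation-reversing element of $\pi_1O\subset O(4)$ has a fixed point, so is conjugate to $\mathrm{diag}(1,-1,-1,-1)$. The product of two distinct such elements would fix a circle. So $O$ would be the suspension, which we have excluded.

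\begin{lem}\label{admissible}
Let $V$ be a possibly empty union of pieces, and let $W$ be another piece. Let $R_W$ be the union of the faces of $W$ that lie in $V$ or, for a large anchor, in $R$. Let $H$ be the image in $\Diff(W\rel R_W)$ of the subgroup of $G_T$ that preserves $W$ and fixes $V$ pointwise. Then $H$ is open, and $\widehat H=H\cdot\Diff_0(W)$ is admissible.
\end{lem}

\begin{proof}
Openness follows from isotopy extension.

Suppose $W$ is flat. If $T$ and $R_W$ are both empty, then $H=\Diff(W)$. Otherwise each component of the preimage of $W$ in $D$ is $T^2\times I$ or the twisted $I$--bundle over the Klein bottle. By lemma~\ref{model}, a subgroup of finite index in $\pi_0\widehat H$ acts with finite kernel on the first homology of a boundary torus of this preimage. We claim that it virtually preserves a slope, and so is virtually cyclic. If $T$ is empty, this holds because we may choose a torus lying over $R_W$. If not, the torus is parallel to a boundary torus of a JSJ piece of $D$ that is not flat, since $D$ is not geometric. That piece either has finite mapping class group or has a Seifert fibering which is unique up to isotopy. This proves the claim.

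Suppose $W$ is modelled on $\HH^2\times\R$. Each face is horizontal or vertical, and frontier faces are vertical because they have $\chi=0$. If $R_W$ contains a horizontal face, each element of $H$ has a lift to $\XX$ fixing a horizontal mirror pointwise. The induced automorphism of $\Gamma$ is the identity on a subgroup of finite index, and so is trivial.

Otherwise, delete from $\Sigma$ an open regular neighborhood of its singular set, mirrors included, and one further open disc. This leaves a compact surface $\Sigma_0$ with boundary. The image of $\Diff(\Sigma_0\rel\bdy\Sigma_0)$ has finite index in $\pi_0\Diff(\Sigma)$. Over $\Sigma_0$ the piece $W$ is a circle or interval bundle. Since $\Sigma_0$ is homotopy equivalent to a graph, this bundle is associated to a double cover of $\Sigma_0$. A subgroup of finite index in $\Diff(\Sigma_0\rel\bdy\Sigma_0)$ lifts to diffeomorphisms of the double cover which fix its boundary. These give fiber-preserving diffeomorphisms of $W$ which are the identity on all vertical faces. They extend to $O$ by the identity, and so belong to $H$. Thus the image of $H$ in $\Out(\Gamma)$ has finite index.
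\end{proof}

\begin{proof}[Proof of proposition~\ref{incompressible}]
Suppose $R$ is large. Number the pieces $W_1,\dots,W_n$ so that $W_1$ has a face in $R$ and each later piece meets an earlier one. Let $G_i$ be the subgroup of $G_T$ fixing $W_1\cup\dots\cup W_i$ pointwise, with $G_0=G_T$. Then $G_{i-1}$ fixes a face of $W_i$, so it preserves $W_i$. Restriction gives extensions
\[
1\longrightarrow G_i\longrightarrow G_{i-1}\longrightarrow H_i\longrightarrow1 .
\]
Each $BH_i$ is finite, by lemmas~\ref{admissible} and~\ref{relative}. Since $G_n$ is trivial, $BG_T$ is finite by lemma~\ref{fin}.

Suppose $R$ is small. We must show that $Y\hq G_T$ is finite. Cut $Y$ into the parts lying over $T\times I$ and over the closure of its complement. This expresses $Y\hq G_T$ as a homotopy pushout. Each of the three terms is a finite disjoint union of spaces $Y'\hq G_W$. Here $G_W$ is the stabilizer of a piece $W$, and $Y'$ is the part of $Y$ over $W$ or over its frontier.

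Let $H$ be the image of $G_W$ in $\Diff(W)$. It is admissible by lemma~\ref{admissible}. We saw above that $Y'\hq K$ is finite for every compact Lie subgroup $K$ of $H$. So $Y'\hq H$ is finite by proposition~\ref{tame}. The kernel of $G_W\to H$ has finite classifying space, by the argument of the first paragraph, starting from the group $G_1$ with $W_1=W$. Lemma~\ref{fin}(ii) completes the proof.
\end{proof}

\section{Compressible and Reducible Manifolds}

We now prove the Anchor Theorem in general. The first step simplifies the anchor.

\begin{lem}\label{normal}
If the Anchor Theorem holds for all small and all large anchors in $O$, then it holds for all anchors in $O$.
\end{lem}

\begin{proof}
We modify $R$ in three stages. At each step, finiteness for the new anchor implies finiteness for the old, by lemma~\ref{fin}.

First, suppose a circle of $\bdy R$ bounds a disc $\Delta\subset\bdy O$ on the side of $B$. Replace $R$ by $R\cup\Delta$. Every diffeomorphism of $\Delta$ rel boundary is isotopic to the identity, so it extends over $O$ fixing the rest of $R$. Hence $\Diff(O\rel R)$ is an extension of $\Diff(\Delta\cap B\rel\bdy)$ by $\Diff(O\rel R\cup\Delta)$. The former group has finite classifying space by (E). Repeat this as long as possible.

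Second, if $R$ is disconnected and has a disc or cap component $C$, delete $C$. The fiber of $\BDiff(O\rel R)\to\BDiff(O\rel R-C)$ is a union of components of a space of frames, and is finite. Repeat this as long as possible. Now either $R$ is small, or it lies in $\bdy O$ and neither $R$ nor $B$ has a disc component.

Third, in the latter case add to $R$ each annulus or M\"obius band component of $B$. The image of $\Diff(O\rel R)$ under restriction to such a component is equivalent to a subgroup of $\Z$. The final anchor is large.
\end{proof}

Let $R$ be small or large. Put $R_\bdy=R$ if it is large, and $R_\bdy=\emptyset$ if it is small. We consider two kinds of \emph{essential} surface.
\begin{enumerate}
\item[(s)] Spherical surfaces that bound no cap in $O$.
\item[(d)] When $O$ is irreducible, discs whose boundary lies in $\bdy O-R_\bdy$ and bounds no disc there.
\end{enumerate}
To \emph{split} $O$ along such surfaces is to cut along them and, in case (s), to attach caps to the new boundary components. We call the attached caps, or the copies of the discs, \emph{scars}. The \emph{trivial} manifolds are $S^3$ and the suspension in case (s), and a ball disjoint from $R_\bdy$ in case (d). Splitting along an inessential surface returns $O$ together with one trivial component.

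Let $s(O)$ be the largest number of disjoint essential surfaces of the given kind, no two parallel in $O-R_\bdy$. It is finite, by (F) in case (s), and in case (d) because discs with parallel boundaries are parallel.

Let $O'$ be a component obtained by splitting along a non-empty family $\sigma$ of disjoint essential surfaces. An essential surface in $O'$ can be moved off the scars. It is then essential in $O$, because a cap bounded by it, or a disc of $\bdy O-R_\bdy$ bounded by its boundary, cannot meet $\sigma$. It is not parallel in $O$ to a member of $\sigma$, since it would then be inessential in $O'$. For the same reason, two such surfaces parallel in $O$ are parallel in $O'$. Consequently
\begin{equation}\label{drop}
s(O')<s(O).
\end{equation}

\begin{lem}\label{split}
Fix case (s) or (d), and suppose that $O$ contains an essential surface. Assume that the Anchor Theorem holds for the trivial manifolds and for every component obtained by splitting $O$ along a non-empty family of disjoint essential surfaces. Then $\BDiff(O\rel R)$ is finite.
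\end{lem}

\begin{proof}
Let $\cS$ be the space of essential surfaces in $U=O^\circ-R$, and put $G=\Diff(O\rel R)$.

We first show that $\|\cP\|$ is contractible. Condition (a) of lemma~\ref{compare} follows from Alexander's theorem and (C). Condition (b) holds because two distinct collars with the same ends would fill $O$, whereas collars miss $R$. So it suffices to consider $\cK$.

In case (s), every circle of intersection is two-sided in both surfaces, so it bounds a disc in each. The disc move produces two spherical surfaces, at least one a sphere. Suppose that this sphere bounds a ball. Then the original surface either lies in the ball or is isotopic in $O$ to the other new surface. Hence one of the two new surfaces is essential.

In case (d), disc moves remove all circles of intersection. When only arcs remain, choose a half-disc of $S_0$, minimal among those cut off by arcs of the members of $V$. Surger along it and push off, as in the disc move. The boundary of the original disc is a band sum of the boundaries of the two new discs, so one of these is essential. Thus $\cK$ is contractible in both cases. The same argument applies if a small anchor is ignored.

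Next we show that $G$ has finitely many orbits on $\cP$. A system has at most $2s(O)$ members, since a small anchor separates at most one pair in each parallelism class. So it suffices to consider maximal systems.

Ignore a small anchor for the moment. By \eqref{drop}, repeated splitting along essential surfaces terminates. We claim that the non-trivial components of the result are independent of all choices, up to diffeomorphism rel $R_\bdy$. This is the diamond lemma, as used in \cite{HAM}. By induction on $s$, the outcome depends only on the first surface used. Two disjoint first surfaces give the same outcome, since each splitting can be followed by the other. The claim follows because $\cK$ is connected.

Splitting along a maximal system leaves no essential surface, by the discussion preceding \eqref{drop}. So the split manifold consists of a fixed list of non-trivial components and boundedly many trivial ones. We recover $O$, $R$ and the system by choosing the scars, gluing them in pairs, and placing the small anchor if there is one. Up to isotopy there are finitely many ways to do this. So there are finitely many orbits.

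The orbits are open by isotopy extension, and chains in $\cP$ have bounded length. Hence $BG\simeq\|\cP\|\hq G$ is built from finitely many spaces $\Delta^p\times BG'$, where $G'$ is the stabilizer of a chain. Such a group is open and of finite index in the stabilizer $G_\sigma$ of the largest system $\sigma$ of the chain. It remains to show that $BG_\sigma$ is finite.

Replace $G_\sigma$ by the stabilizer of a product neighborhood $\sigma\times I$. Number the components of $\sigma\times I$ and of the closure of its complement as $W_1,\dots,W_n$, so that $W_1$ meets $R$ and each later one meets an earlier one. Let $G_i\subset G_\sigma$ fix $W_1\cup\dots\cup W_i$ pointwise, with $G_0=G_\sigma$. Let $R_i$ be the non-empty intersection of $W_i$ with $R\cup W_1\cup\dots\cup W_{i-1}$. Let $H_i$ be the group of diffeomorphisms of $W_i$ that fix $R_i$ and preserve the frontier.

Restriction $G_{i-1}\to H_i$ has kernel $G_i$. Its image is open and contains every element that is the identity on the frontier. Since $S^2$, $\RP^2$ and $D^2$ have finite mapping class groups, the image has finite index. So it suffices to show that $BH_i$ is finite.

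Let $\widehat W_i$ be $W_i$, with caps attached along the frontier in case (s). Let $\widehat R_i$ be the anchor consisting of $R\cap W_i$ and the scars corresponding to the fixed part of the frontier. By hypothesis $\BDiff(\widehat W_i\rel\widehat R_i)$ is finite. By (A), $H_i$ is equivalent to the subgroup of $\Diff(\widehat W_i\rel\widehat R_i)$ preserving the union of the other scars. So the fiber of
\[
BH_i\longrightarrow\BDiff(\widehat W_i\rel\widehat R_i)
\]
is a union of components of the space of positions of these scars. Up to equivalence, a ball is recorded by a point of $\widehat W_i^\circ-\widehat R_i$, a cone by a singular point, and a disc by a point of $\bdy\widehat W_i-\widehat R_i$. Thus the fiber is a finite union of components of unordered configuration spaces. These are finite, by the Fulton--MacPherson compactification. Lemma~\ref{fin} completes the proof.
\end{proof}

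\begin{proof}[Proof of the Anchor Theorem]
Suppose first that $O$ is irreducible, and induct on $c(O)$. By lemma~\ref{normal} we may assume that $R$ is small or large.

Suppose $R$ is large and not $\pi_1$--injective in $O$. The loop theorem gives a disc $\Delta$ whose boundary lies in $R$ and is essential in $\bdy O$. Since $X$ is aspherical, all discs with boundary $\bdy\Delta$ have homotopic lifts. By proposition~\ref{disj}(i) they form a contractible space, so
\[
\Diff(O\rel R)\simeq\Diff(O\rel R\cup\Delta).
\]
The right side is a product of groups of the same kind for the components of $O$ cut along $\Delta$. These have smaller $c$, and induction applies.

Suppose there is an essential disc of kind (d). The boundaries of such discs are essential in $\bdy O$, so splitting lowers $c$. A ball has $c=0<c(O)$. Thus lemma~\ref{split} applies.

If neither of these cases occurs, the loop theorem shows that the hypotheses of proposition~\ref{incompressible} hold. This finishes the irreducible case, which includes $S^3$ and the suspension.

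For general $O$, induct on the number $s(O)$ for spherical surfaces. It vanishes exactly when $O$ is irreducible. The inductive step follows from lemma~\ref{normal}, inequality~\eqref{drop} and lemma~\ref{split}.
\end{proof}

\begin{proof}[Proof of the Main Theorem and the Corollary]
The Main Theorem and part (b) are the Anchor Theorem for a manifold.

For (a), restrict $\Diff(M\rel R)$ to $\bdy M$. The fiber has contractible components by (B). The identity component of the base is contractible apart from factors coming from tori and Klein bottles disjoint from $R$, and these factors are aspherical. Such a boundary component is incompressible, since otherwise it would be all of $\bdy M$. So a non-trivial loop of its diffeomorphisms gives a twist that changes the homotopy class of a path joining it to $R$. The connecting homomorphism is therefore injective, and $\Diff(M\rel R)$ has contractible components.

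For (c) we argue much as in \cite{BBS}. Let $G=\Diff(M)$, and let $Y$ be the frame bundle of $M$. By (b), $Y\hq G$ is finite. Each $Y^{p+1}\hq G$ fibers over it with fiber $Y^p$, and so is finite. The semisimplicial space $p\mapsto Y^{p+1}$ has contractible realization. Hence $BG$ is the realization of a semisimplicial space whose terms are all finite, and it has finitely many cells in each dimension up to homotopy.
\end{proof}

\end{document}
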